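\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The double of the quasi-Taft algebra, read off from its $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Liu identified the Drinfeld double of the quasi-Hopf algebra $A(n,s,q)$ with a quasi-Hopf analogue $\mathrm Q_s\mathbf u_q(\mathfrak{sl}_2)$ of the small quantum group. He also showed that it is not twist equivalent to a Hopf algebra when $n/s$ is even. We give a short proof of both statements that uses neither the dual of $A(n,s,q)$ nor any formula for the product of the double. After weights are lifted from $\mathbb Z/n$ to $\mathbb Z$, the associator only moves brackets, and the whole presentation can be read off from the axioms of an $R$-matrix. We also obtain the $R$-matrix in closed form and the converse of the second statement.
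\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic $0$, with Drinfeld's conventions for quasi-Hopf algebras \cite{Dr}. Fix integers $1\le s<n$ and a primitive $n^2$-th root of unity $q$. Put
\[
\zeta=q^n,\qquad t=q^s,\qquad N=\text{the order of }t .
\]
Thus $t^n=\zeta^s$ and $N\ge2$. Liu \cite{Liu} assumes $s\mid n$, in which case $N=n^2/s$; we do not need this assumption. We write $\bar j=j-n\fl{j/n}$ for $j\in\mathbb Z$. We put $(a)_t=1+t+\dots+t^{a-1}$, and write $(a)_t!$ and $\binom ma_t$ for the corresponding factorials and Gaussian polynomials.

\subsection*{The two algebras}
The algebra $A=A(n,s,q)$ has generators $g,x$ and relations
\begin{equation}\label{relA}
g^n=1,\qquad x^N=0,\qquad gx=\zeta xg .
\end{equation}
Let $1_j$, for $j$ modulo $n$, be the primitive idempotents of the group algebra of $\langle g\rangle$, with $g1_j=\zeta^j1_j$. The $nN$ elements $x^a1_j$ with $0\le a<N$ form a basis of $A$. Put
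\[
z=g^s,\qquad u=\sum_{j=0}^{n-1}t^j1_j,\qquad\text{so that}\qquad u^n=z,\quad zx=t^nxz .
\]
The quasi-Hopf structure of $A$ is
\begin{equation}\label{strA}
\begin{gathered}
\phi=\sum_{j,k=0}^{n-1}z^{\fl{(j+k)/n}}\ot1_j\ot1_k,\qquad \alpha=z^{-1},\qquad\beta=1,\\
\Delta(g)=g\ot g,\qquad \Delta(x)=x\ot u^{-1}+1\ot(1-1_0)x+z\ot1_0x,\\
\eps(g)=1,\qquad\eps(x)=0,\qquad S(g)=g^{-1},\qquad S(x)=-t^{-n}xu .
\end{gathered}
\end{equation}
This quasi-Hopf algebra is due to Gelaki \cite{Ge} for $s=1$; see \cite{An,HLY} for other $s$. For completeness its axioms are checked in the appendix.

The algebra $Q=\mathrm Q_s\mathbf u_q(\mathfrak{sl}_2)$ has generators $g,x,K,y$, subject to \eqref{relA} and
\begin{gather}
gK=Kg,\qquad gy=\zeta^{-1}yg,\label{rel0}\\
K^n=z^2,\qquad y^N=0,\qquad Ky=t^{-2}yK,\label{rel1}\\
Kx=t^2xK,\qquad yx-txy=1-K.\label{rel2}
\end{gather}
Its structure maps are given by \eqref{strA} and
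\begin{gather}
\Delta(K)=K\ot K,\qquad \Delta(y)=y\ot u+K\ot y(1-1_0)+Kz^{-1}\ot y1_0,\label{cop}\\
\eps(K)=1,\quad\eps(y)=0,\quad S(K)=K^{-1},\quad
S(y)=-K^{-1}y\Big(1_0+\sum_{j=1}^{n-1}t^{n-j}1_j\Big).\label{ant}
\end{gather}
This is exactly the presentation in \cite[\S2.4]{Liu}, whose generators are $g_1=Kz^{-1}$, $g_2=g$, $x$ and $y$.

\begin{theorem}
Let $D$ be the Drinfeld double of $A(n,s,q)$.
\begin{enumerate}
\item[(I)] The formulas above make $Q$ a quasi-Hopf algebra, and $D\cong Q$ as quasi-Hopf algebras. An $R$-matrix for $Q$ is
\begin{equation}\label{Rformula}
R=\sum_{j=0}^{n-1}\sum_{a=0}^{N-1}\frac{t^{aj}}{(a)_t!}\,u^{-j-a}K^jy^a\ot x^a1_j .
\end{equation}
\item[(II)] $D$ is twist equivalent to a Hopf algebra if and only if $n/\gcd(n,s)$ is odd. In particular, if $n=2^ml$ and $s=2^{m'}l'$ with $l,l'$ odd and $m'<m$, then $D$ is not twist equivalent to a Hopf algebra.
\end{enumerate}
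\end{theorem}

\subsection*{Earlier work}
The isomorphism in (I) and the last sentence of (II) are Liu's main theorem \cite[Theorem~1.1]{Liu}. His proof of (I) identifies $A^*$ with a nonassociative algebra of paths. It then evaluates the four tensors $\gamma,\mathbf f,\chi,\omega$ in Schauenburg's formula \cite{Sch} for the product of the double, the last of which lies in $A^{\ot5}$. Finally it checks the relations one at a time, with a comparison of differently bracketed powers in $A^*$ for the relation $y^N=0$.

The later derivations of such presentations that I know of also go through Schauenburg's formulas. These are due to Liu, Van Oystaeyen and Zhang \cite{LVZ} for all simple Lie algebras, and to Gainutdinov, Lentner and Ohrmann \cite{GLO} for bosonizations of Nichols algebras. Etingof and Gelaki \cite{EG} had earlier shown, by de-equivariantization, that the double of Gelaki's algebra is twist equivalent to $\mathbf u_q(\mathfrak{sl}_2)$ for odd $n$. Their argument is conceptual, but it determines the double only up to twist and excludes even $n$.

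The equivalence in (II) was known for $s=1$, by \cite{EG} and \cite[Corollary~4.3]{Liu}. Li and Liu \cite{LL} found the same numerical criterion for the semisimple twisted doubles $D^\omega(\mathbb Z/n)$.

\subsection*{What is new}
The main contribution is the proof of (I). Its only input is the general fact that a double is quasitriangular, is generated by $A$ and the coefficients of its $R$-matrix, and has dimension $(\dim A)^2$. The dual $A^*$, the tensors $\gamma,\mathbf f,\chi,\omega$ and the product formula are never used. The associator is evaluated once, in Lemma~\ref{weights}(a). After that, each of the three axioms of an $R$-matrix yields one of the lines \eqref{rel1}, \eqref{rel2}, \eqref{cop}. In particular, the presentation is derived and need not be known in advance. Formula \eqref{Rformula} is a by-product.

For the obstruction in (II) we use characters as Liu does; he credits that idea to S.-H.~Ng. We replace his appeal to Tannaka duality and group cohomology by a telescoping product, the standard invariant of a $3$-cocycle on a cyclic group. The converse needs only one explicit twist. I have not found it in the literature for general $s$.

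Two further ideas are borrowed. The scalar in \eqref{box} below is, up to conventions, the $2$-cochain used in \cite{Ge,EG} to construct $A$; here it is placed on $\mathbb Z$ and applied to modules over the double. Obtaining generators and relations by evaluating one leg of an $R$-matrix in a small module is the method of Faddeev, Reshetikhin and Takhtajan \cite{FRT}.

\section{What we use about the double}

The double of a quasi-Hopf algebra was defined by Majid \cite{Ma} and realized explicitly by Hausser and Nill \cite{HN} and by Schauenburg \cite{Sch}. We need only the following part of its characterization.

\begin{fact}[{\cite[Theorem~A]{HN}}]
Let $A$ be a finite-dimensional quasi-Hopf algebra with bijective antipode. Its double $D$ has dimension $(\dim A)^2$ and contains $A$ as a quasi-Hopf subalgebra, with the same $\phi,\alpha,\beta$. It is quasitriangular with an $R$-matrix $R_D=\sum_\mu a_\mu\ot d_\mu$, where $(a_\mu)$ is a basis of $A$. As an algebra, $D$ is generated by $A$ and the $d_\mu$.
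\end{fact}

(The ground field in \cite{HN} is $\mathbb C$. This is no restriction, because our $A$, and hence $D$ and $R_D$, are defined over $\mathbb Q(q)$.)

We work with the reverse $R$-matrix $R=(R_D)_{21}^{-1}$. In a finite-dimensional algebra the inverse of an element is a polynomial in that element. Hence $R\in D\ot A$, and $D$ is also generated by $A$ and the left tensor factors of $R$.

For a $D$-module $V$ and an $A$-module $W$, put
\[
c=c_{V,W}=\mathrm{flip}\circ R\colon V\ot W\to W\ot V .
\]
The three axioms of an $R$-matrix imply that $c$ is $A$-linear and that the hexagon identities
\begin{align}
c_{V,W\ot W'}&=\phi^{-1}(\id\ot c_{V,W'})\,\phi\,(c_{V,W}\ot\id)\,\phi^{-1},\tag{H1}\\
c_{V\ot V',W}&=\phi\,(c_{V,W}\ot\id)\,\phi^{-1}(\id\ot c_{V',W})\,\phi\tag{H2}
\end{align}
hold. Here $V,V'$ are $D$-modules. The modules $W,W'$ need only be $A$-modules, because the hexagon axioms for $R$ are identities in $D\ot A\ot A$ and $D\ot D\ot A$. As for any $R$-matrix, $(\eps\ot\id)(R)=(\id\ot\eps)(R)=1$.

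\section{Integer weights}

A \emph{weighted vector} in an $A$-module is a vector $v$ together with a chosen integer $i$, its \emph{weight}, such that $gv=\zeta^iv$. Every module is spanned by weighted vectors. For $v,w$ of weights $i,j$, define
\begin{equation}\label{box}
v\bt w=z^{\fl{j/n}}v\ot w=t^{\,i(j-\bar j)}\,v\ot w .
\end{equation}
We always give $v\bt w$ the weight $i+j$, and $x^av$ the weight $i+a$. For fixed weights, $\bt$ is a nonzero scalar multiple of $\ot$, so coefficients can be compared as usual. If $0\le j<n$, then $v\bt w=v\ot w$.

\begin{lemma}\label{weights}
Let $v,w,w'$ have weights $i,j,k$. Then
\begin{enumerate}
\item[(a)] $\phi\big((v\bt w)\bt w'\big)=v\bt(w\bt w')$;
\item[(b)] $x(v\bt w)=t^{-j}\,xv\bt w+v\bt xw$;
\item[(c)] $x^m(v\bt w)=\sum_{a+b=m}t^{-a(j+b)}\binom ma_t\,x^av\bt x^bw$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both sides equal $z^{\fl{(j+k)/n}}v\ot z^{\fl{k/n}}w\ot w'$, because
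\[
\fl{j/n}+\fl{k/n}+\fl{(\bar j+\bar k)/n}=\fl{(j+k)/n}.
\]

(b) Put $p=\fl{j/n}$ and apply $\Delta(x)$ to $z^pv\ot w$. The first term of $\Delta(x)$ gives $t^{-\bar j}xz^pv\ot w=t^{-j}z^pxv\ot w$. The other two give $z^pv\ot xw$ if $n\nmid j+1$, and $z^{p+1}v\ot xw$ if $n\mid j+1$. In both cases this is $v\bt xw$.

(c) This follows from (b) by induction, using $\binom{m+1}a_t=\binom m{a-1}_t+t^a\binom ma_t$.
\end{proof}

\section{Proof of (I)}

\subsection*{The generators}
Expand $R$ in the basis of $A$:
\[
R=\sum_{j=0}^{n-1}\sum_{a=0}^{N-1}r_{j,a}\ot x^a1_j,\qquad r_{j,a}\in D,
\]
and set $r_{j,a}=0$ for $a\ge N$. For $j\in\mathbb Z$ and $a\ge0$, define elements of $D$ by
\[
\rho_{j,a}=u^{j+a}\,r_{\bar j,a}\,z^{\fl{j/n}},\qquad K=\rho_{1,0},\qquad y=\rho_{0,1}.
\]
From $(\id\ot\eps)(R)=1$ we get $r_{0,0}=1$, so
\begin{equation}\label{init}
\rho_{0,0}=1,\qquad \rho_{n,0}=u^nz=z^2,\qquad \rho_{0,N}=0 .
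\end{equation}
Since $R$ commutes with $g\ot g$, we have $g\rho_{j,a}=\zeta^{-a}\rho_{j,a}\,g$. This proves \eqref{rel0}. It also allows us to give $\rho_{j,a}v$ the weight $i-a$ whenever $v$ has weight $i$.

Let $v$ be a vector of weight $i$ in a $D$-module, and $w$ a vector of weight $j$ in an $A$-module. By the definitions, $c(v\bt w)=\sum_a x^aw\ot u^{-j-a}\rho_{j,a}v$. By \eqref{box}, any vectors $w',v'$ of weights $k,l$ satisfy $w'\ot u^{-k}v'=t^{-kl}\,w'\bt v'$. Therefore
\begin{equation}\label{braid}
c(v\bt w)=\sum_{a\ge0}t^{-(i-a)(j+a)}\,x^aw\bt\rho_{j,a}v .
\end{equation}
Every term on the right has total weight $i+j$. So $c\ot\id$ and $\id\ot c$ act on a triple $\bt$-product by applying \eqref{braid} to the bracketed pair. By Lemma~\ref{weights}(a), the factors $\phi^{\pm1}$ in (H1) and (H2) only move brackets in such products. We may therefore omit both the brackets and $\phi$.

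\subsection*{Step 1: the first hexagon gives \eqref{rel1} and generation}
Take $V=D$ and $W=W'=A$. Let $v$ have weight $i$, and let $w=1_j$ and $w'=1_k$ have weights $j$ and $k$. Apply (H1) to $v\bt w\bt w'$. The vectors $x^aw\bt x^bw'$ with $0\le a,b<N$ are linearly independent. We compare their coefficients, using \eqref{braid} and Lemma~\ref{weights}(c) on the left and \eqref{braid} twice on the right:
\begin{multline*}
t^{-(i-a-b)(j+k+a+b)-a(k+b)}\binom{a+b}a_t\,\rho_{j+k,a+b}\,v\\
=t^{-(i-a)(j+a)-(i-a-b)(k+b)}\,\rho_{k,b}\,\rho_{j,a}\,v .
\end{multline*}
The exponent on the right equals $-(i-a-b)(j+k+a+b)-b(j+a)$. Hence
\begin{equation}\label{product}
\rho_{k,b}\,\rho_{j,a}=t^{\,bj-ak}\binom{a+b}a_t\,\rho_{j+k,a+b}
\qquad(j,k\in\mathbb Z,\ \ 0\le a,b<N).
\end{equation}
In particular $Ky=t^{-1}\rho_{1,1}$ and $yK=t\rho_{1,1}$. By induction, $K^j=\rho_{j,0}$ for $j\ge0$ and $y^a=(a)_t!\,\rho_{0,a}$ for $0\le a\le N$. With \eqref{init}, this proves \eqref{rel1}.

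For $a<N$ we have $(a)_t!\ne0$, and \eqref{product} gives
\[
\rho_{j,a}=t^{aj}\rho_{j,0}\,\rho_{0,a}=\frac{t^{aj}}{(a)_t!}\,K^jy^a\qquad(j\ge0).
\]
This proves \eqref{Rformula}. It follows that $g,x,K,y$ generate $D$.

\subsection*{Step 2: linearity of $c$ gives \eqref{rel2}}
Let $W$ be the two-dimensional $A$-module with basis $e_0,e_1$ of weights $0,1$, where $xe_0=e_1$ and $xe_1=0$. For $v\in D$ of weight $i$, formula \eqref{braid} reads
\begin{equation}\label{small}
c(v\bt e_0)=e_0\bt v+t^{1-i}\,e_1\bt yv,\qquad c(v\bt e_1)=t^{-i}\,e_1\bt Kv .
\end{equation}
By Lemma~\ref{weights}(b),
\begin{align*}
cx(v\bt e_0)&=e_0\bt xv+t^{-i}e_1\bt(yx+K)v, & cx(v\bt e_1)&=t^{-i-2}e_1\bt Kxv,\\
xc(v\bt e_0)&=e_0\bt xv+t^{-i}e_1\bt(1+txy)v, & xc(v\bt e_1)&=t^{-i}e_1\bt xKv .
\end{align*}
Since $cx=xc$, this proves \eqref{rel2}.

\subsection*{Step 3: the second hexagon gives \eqref{cop}}
Let $v,v'\in D$ have weights $i,j$. Apply (H2) to $v\bt v'\bt e_1$ and to $v\bt v'\bt e_0$. By \eqref{small}, comparing the coefficients of $e_1$ gives
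\begin{align*}
t^{-i-j}K(v\bt v')&=t^{-i-j}\,Kv\bt Kv',\\
t^{1-i-j}y(v\bt v')&=t^{1-i}\,yv\bt v'+t^{1-i-j}\,Kv\bt yv' .
\end{align*}
Choose $0\le j<n$. Then every $\bt$ here equals $\ot$, with one exception: for $j=0$ the vector $yv'$ has weight $-1$, so $Kv\bt yv'=z^{-1}Kv\ot yv'$. Dividing by $t^{-i-j}$ and $t^{1-i-j}$ respectively gives \eqref{cop}.

\subsection*{Step 4: counit, antipode and dimension}
From $(\eps\ot\id)(R)=1$ we get $\eps(r_{j,a})=\delta_{a,0}$, so $\eps(K)=1$ and $\eps(y)=0$. The axiom $\sum S(h_{(1)})\alpha h_{(2)}=\eps(h)\alpha$ for $h=K$ gives $S(K)=K^{-1}$. For $h=y$ it gives
\[
S(y)z^{-1}u+K^{-1}z^{-1}y(1-1_0)+K^{-1}y1_0=0 .
\]
Since $z^{-1}y=t^nyz^{-1}$, we obtain $S(y)=-K^{-1}y\big(t^nu^{-1}(1-1_0)+1_0\big)$. This proves \eqref{ant}.

The elements $g,x,K,y$ generate $D$ and satisfy the relations of $Q$, so there is a surjective algebra map $Q\to D$. The relations let us reorder any word in the generators. Thus $Q$ is spanned by the monomials $x^ag^iK^jy^b$ with $0\le a,b<N$ and $0\le i,j<n$. Hence $\dim Q\le n^2N^2=\dim D$, and the map is bijective. We have shown that the quasi-Hopf structure of $D$ is given on the generators by \eqref{strA}, \eqref{cop} and \eqref{ant}. So these formulas make $Q$ a quasi-Hopf algebra isomorphic to $D$. \qed

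\section{Proof of (II)}

A twist is an invertible $J\in D\ot D$ with $(\eps\ot\id)(J)=(\id\ot\eps)(J)=1$. The twisted associator is trivial exactly when
\begin{equation}\label{twist}
(1\ot J)\,(\id\ot\Delta)(J)\,\phi=(J\ot1)\,(\Delta\ot\id)(J).
\end{equation}
In that case the twisted elements $\alpha_J,\beta_J$ are mutually inverse, and $\beta_JS(\cdot)\beta_J^{-1}$ is an ordinary antipode. So $D$ is twist equivalent to a Hopf algebra if and only if some twist satisfies \eqref{twist}. Let $d=n/\gcd(n,s)$. This is the order of $z$ and of $\zeta^s$.

\subsection*{The case of even $d$}
Write $d=2h$ and $M=n/h$. Then $\zeta^{sh}=-1$. By (I), for each $b\in\mathbb Z/M$ there is a character
\[
\chi_b\colon\quad g\mapsto\zeta^{bh},\qquad K\mapsto1,\qquad x,y\mapsto0
\]
of $D$, and $(\chi_a\ot\chi_b)\Delta=\chi_{a+b}$. For $0\le b<M$ we have
\[
(\chi_1\ot\chi_b\ot\chi_1)(\phi)=\chi_1(z)^{\fl{(bh+h)/n}}=(-1)^{\fl{(b+1)/M}}.
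\]
Suppose that $J$ satisfies \eqref{twist}, and put $J_{a,b}=(\chi_a\ot\chi_b)(J)$, a nonzero scalar. Applying $\chi_1\ot\chi_b\ot\chi_1$ to \eqref{twist} gives
\[
J_{b,1}\,J_{1,b+1}\,(-1)^{\fl{(b+1)/M}}=J_{1,b}\,J_{b+1,1}\qquad(0\le b<M).
\]
Multiply these $M$ equations. The factors involving $J$ cancel and leave $-1=1$, a contradiction.

\subsection*{The case of odd $d$}
The element $L=K^{(d+1)/2}$ is grouplike, commutes with $g$, and satisfies $L^n=z^{d+1}=z$. Consider the twist
\[
J=\sum_{j=0}^{n-1}L^j\ot1_j .
\]
Since $L^{\overline{j+k}}z^{\fl{(j+k)/n}}=L^{j+k}$, both sides of \eqref{twist} equal $\sum_{j,k=0}^{n-1}L^{j+k}\ot L^k1_j\ot1_k$.

Finally, if $n=2^ml$ and $s=2^{m'}l'$ with $l,l'$ odd, then $d$ is even exactly when $m'<m$. \qed

\section*{Appendix: $A$ is a quasi-Hopf algebra}

This is known, but it also follows quickly from Lemma~\ref{weights}, whose proof uses only the formulas \eqref{strA}.

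Part (c) with $m=N$ gives $\Delta(x)^N=0$, because $\binom Na_t=0$ for $0<a<N$. The other relations are clearly preserved, so $\Delta$ is an algebra map. By (b), $x$ sends $v\bt w\bt w'$, in either bracketing, to
\[
t^{-j-k}\,xv\bt w\bt w'+t^{-k}\,v\bt xw\bt w'+v\bt w\bt xw' .
\]
With (a), this gives quasi-coassociativity. The pentagon holds because, by (a), both of its sides only move brackets in a fourfold $\bt$-product. The counit axioms are immediate.

The formulas for $S$ respect \eqref{relA} with the order of products reversed, and $S(g),S(x)$ generate $A$. So $S$ is an anti-automorphism. It suffices to check the first two antipode axioms on generators, and for $g$ they are clear. For $x$, using $S(u^{-1})=1_0+t^{-n}u(1-1_0)$, we get
\begin{align*}
\textstyle\sum S(x_{(1)})\alpha x_{(2)}&=-t^{-n}xz^{-1}+z^{-1}x=0,\\
\textstyle\sum x_{(1)}\beta S(x_{(2)})&=xS(u^{-1})-t^{-n}xu(1-1_0)-x1_0=0 .
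\end{align*}
The two antipode axioms involving $\phi^{\pm1}$ both reduce to $z^{-1}\big(1_0+z(1-1_0)\big)=1$.

\end{document}
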